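# Half conformally flat generalized quasi-Einstein manifolds with variable coefficient: classification and non-Walker solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally the half conformally flat metrics of signature (2,2) that satisfy Ric + Hess f − μ df⊗df = λg, where f, μ, λ are arbitrary smooth functions. The known classification assumes that μ is constant, and also restricts the causal type of ∇f, the orientation and the Ricci tensor. Without these assumptions, every solution that is not conformal to an Einstein metric through the factor $e^{-f}$ has one of four explicit forms on a dense open set. Two of the four families are new, and their members generically admit no parallel null plane field. The key fact is that, in the isotropic case, $(2\mu+1)^{-2}g$ is a Walker metric.

## 1. Introduction and results

Let $(M,g)$ be a smooth oriented four-manifold of signature (2,2). Following Catino [7], we call it *generalized quasi-Einstein* if
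$$\operatorname{Ric}_g+\operatorname{Hess}_g f-\mu\,df^2=\lambda g \tag{1}$$
for some smooth functions $f,\mu,\lambda$. Products of one-forms are symmetric, so $df^2=df\otimes df$. If $g$ is half conformally flat, we choose the orientation so that $W^-=0$. A *Walker metric* is one with a parallel field of totally null 2-planes.

### Known results

For Riemannian metrics and constant $\lambda,\mu$, the half conformally flat case was treated by Chen–Wang [10] and Catino [8]. In neutral signature the case $\mu=0$ was treated in [3, 4]. The most general classification I know of is due to Brozos-Vázquez, García-Río, Gilkey and Valle-Regueiro [2, Theorems 8, 9, 10, 12]. For **constant** $\mu\ne-\frac12$ they prove the following.

* If $\|\nabla f\|^2\neq0$, then $g$ is locally a conformally flat warped product.
* If $\|\nabla f\|^2\equiv0$ and $df\ne0$, then $g$ is a Walker metric.
* If in addition $g$ is self-dual for the Walker orientation and is not Ricci flat, then it has the form (W) below.

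They exclude the "mixed" case, in which $\nabla f$ changes causal type. They also give no classification for the opposite Walker orientation, for which examples appear in [2, §9] and [6]. Later, Güler [14] obtained the Walker conclusion for an equation equivalent to (1) with $\mu=1/(2f)$, and Lorentzian analogues were studied in [5].

### The models

Put
$$\kappa=\mu+\tfrac12,\qquad h=e^{-f}g,\qquad M_*=\{\kappa\,df\neq0\}.$$
Let $M_0$ be the interior of the set of points of $M_*$ where $\nabla f$ is null. A nonzero null vector lies in exactly one self-dual totally null plane. We write $\mathcal D$ for the self-dual null plane containing $\nabla f$.

**(E)** The metric $h$ is self-dual Einstein, and $\kappa\,df=0$.

**(C)** On $\mathbb R^{2,2}\times\mathbb R$ let
$$F(z,t)=\tfrac12\alpha(t)\langle z,z\rangle+\langle\beta(t),z\rangle+\gamma(t),$$
with arbitrary smooth $\alpha,\beta,\gamma$. The function $t=f(z)$ solves $F_t=0$, with $F\neq0$ and $F_{tt}\ne0$ there, and
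$$h=F^{-2}\langle dz,dz\rangle,\qquad \kappa=-2F_{tt}/F\qquad\text{at }t=f(z).$$

**(W)** On a surface, let $\Gamma$ be a torsion-free connection with symmetrized Ricci tensor $\rho_s$. Let $\Phi$ be a symmetric 2-tensor, $f,\mu$ functions and $C_0$ a constant, such that
$$\operatorname{Hess}^\Gamma f+2\rho_s-\mu\,df^2=\tfrac12C_0e^{-f}\Phi .$$
On the cotangent bundle,
$$g=2\,dx^idp_i+\big(C_0e^{-f}p_ip_j-2\Gamma_{ij}^kp_k+\Phi_{ij}\big)dx^idx^j .$$

The last two models use coordinates $(x,y,p,q)$ with $p\ne0$. Let $L=L(x,y)$. Let $P,Q,S$ be polynomials in $q$ of degree at most 2 whose coefficients are smooth functions of $(x,y)$. A prime denotes $\partial_q$. Put
$$a=\tfrac12p^3P''-\tfrac12p^2Q''+pS'+L,\qquad b=pP+Q,\qquad c=\tfrac12p^2P'+S, \tag{2}$$
$$h=2p^{-2}\big(dx\,dp+dy\,dq-a\,dx^2-2c\,dx\,dy-b\,dy^2\big),$$
$$G=\tfrac12Q_x-S_y+SQ'-QS'+LP. \tag{3}$$

**(K)** $L$ is constant, $G=G(x,y)\ne0$, $f=y$ and $\kappa=-4G/p$.

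**(R)** $L=L(x)$ with $L_x\ne0$, $G=0$, $f=x$ and $\kappa=2L_x/p$.

The letters K and R recall the Kundt and Robinson–Trautman spacetimes. The condition on $G$ is elementary. Where $L\ne0$, the polynomials $Q,S$ are arbitrary and (3) determines $P$ algebraically. In general, (3) is a linear ODE in $x$ for the coefficients of $Q$.

### New results

**Theorem A (classification).** *Let $W^-=0$ and let $f,\mu,\lambda$ be any smooth functions satisfying (1). Then every point of a dense open subset of $M$ has a neighbourhood on which $(g,f,\mu)$ is one of the five models. More precisely:*

| Condition on a neighbourhood of the point | Model |
|---|---|
| $\kappa\,df\equiv0$ | (E) |
| $\kappa\ne0$ and $\nabla f$ is non-null | (C) |
| in $M_0$, $d\mu(\mathcal D)\equiv0$ | (W) |
| in $M_0$, $d\mu(\mathcal D)\neq0$ and $g(\nabla f,\nabla\mu)\equiv0$ | (K) |
| in $M_0$, $g(\nabla f,\nabla\mu)\ne0$ | (R) |

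*Conversely, every model is half conformally flat and satisfies (1).*

Theorem A rests on a structure theorem that needs a weaker curvature hypothesis.

**Theorem B (structure).** *Assume (1). Instead of $W^-=0$, assume only that the metric $h=e^{-f}g$ has $\operatorname{div}W^-=0$.*

1. *The function $\kappa^2\|\nabla f\|_g^2$ is locally constant on the level sets of $f$ in $M_*$.*
2. *On $M_0$ the self-dual plane field $\mathcal D$ is parallel for $\kappa^{-2}g$.*
3. *Let $\mu\neq-\frac12$ be constant and let $M'$ be a component of $\{df\neq0\}$. Then either $M'\subset M_0$, or $W\equiv0$ on $M'$ and $\nabla f$ is non-null on a dense open subset of $M'$. On that subset $g$ is locally a warped product of an interval and a space of constant curvature.*
4. *If $g$ is null geodesically complete and $\kappa$ has no zeros, then $d\mu(\mathcal D)=0$ on $M_0$, and $\mathcal D$ is parallel for $g$.*

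**Corollary.** *Let $W^-=0$ and let $\mu\ne-\frac12$ be constant. Each component of $\{df\ne0\}$ either is locally conformally flat or has the form (W) near every one of its points.*

The corollary is immediate from Theorems A and B(3). It completes the classification of [2] in its original setting, because it covers the mixed case, the Ricci-flat case and both Walker orientations.

**Theorem C (sharpness).**

1. *A metric $g$ of type (R), or of type (K) with $L\ne0$, is not Walker on any open set, for either orientation. It has $W^+\ne0$ wherever $P''\neq0$.*
2. *There is a connected solution with $W^-=0$ and $M=M_*$ such that $W\ne0$ on one open set and $\nabla f$ is non-null on another.*

Thus both the Walker theorem of [2] and the dichotomy B(3) fail for variable $\mu$. I do not classify the self-dual Einstein metrics in (E), and I claim no normal form on the nowhere dense set where types change.

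**Credit for methods.** The conformal change $h=e^{-f}g$ is used in [7]. Model (C) is a version of the classical envelope construction for canal hypersurfaces; compare [9]. Writing a metric as a Walker metric divided by the square of a fibrewise affine function is the hyperheavenly method of Plebański–Robinson [16]; see also [11, 15]. Non-Walker self-dual *Einstein* metrics are studied in [11, 12]. The models (K) and (R) are not Einstein in the scale $h$.

## 2. Preliminaries

Write $\equiv$ for equality of symmetric 2-tensors modulo multiples of the metric. In dimension four,
$$\operatorname{Ric}_{\varphi^{-2}g}\equiv\operatorname{Ric}_g+2\varphi^{-1}\operatorname{Hess}_g\varphi. \tag{4}$$
Taking $\varphi=e^{f/2}$ shows that (1) holds for some $\lambda$ if and only if
$$\operatorname{Ric}_h\equiv\kappa\,df^2. \tag{5}$$

### Walker coordinates

Let $\bar g$ have a parallel null plane field $\mathcal D$, and orient so that $\mathcal D$ is self-dual. By Walker's theorem [17] there are coordinates $(x^1,x^2,p_1,p_2)=(x,y,p,q)$ with
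$$\bar g=2\,dx^i(dp_i-A_{ij}dx^j),\qquad (A_{ij})=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad \mathcal D=\operatorname{span}(\partial^1,\partial^2), \tag{6}$$
where $\partial^i=\partial/\partial p_i$. Here $a,b,c$ are arbitrary functions. The form (6) is preserved by:

* changes of the coordinates $x^i$, with the $p_i$ transforming as a covector;
* translations $p_i\mapsto p_i+\sigma_i(x,y)$;
* rescalings $\bar g\mapsto w^2\bar g$, $p_i\mapsto w^2p_i$, with $w=w(x,y)\neq0$.

In particular, $\mathcal D$ stays parallel under conformal factors that are constant along $\mathcal D$.

Put $e_i=\partial_{x^i}+A_{ij}\partial^j$ and $B_{ijk}=e_iA_{jk}-e_jA_{ik}$. The only nonzero inner products of the frame are $\bar g(e_i,\partial^j)=\delta_i^j$. The brackets are $[e_i,e_j]=B_{ijk}\partial^k$ and $[\partial^k,e_i]=(\partial^kA_{ij})\partial^j$. By Koszul's formula, the frame is parallel along $\mathcal D$, and
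$$\bar\nabla_{e_i}\partial^k=-(\partial^kA_{ij})\partial^j,\qquad \bar\nabla_{e_i}e_j=(\partial^kA_{ij})e_k+B_{kji}\partial^k. \tag{7}$$
With $\mathrm{Rm}(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$ this gives
$$\mathrm{Rm}(\partial^l,e_i)e_j=(\partial^l\partial^kA_{ij})e_k+(\partial^lB_{kji})\partial^k.$$
Contracting and using the curvature symmetries,
$$\overline{\operatorname{Ric}}(\partial^k,\partial^l)=0,\quad \overline{\operatorname{Ric}}(e_i,\partial^k)=-\partial^k\partial^lA_{il},\quad \overline{\operatorname{Ric}}(e_i,e_j)=\partial^l(B_{lij}+B_{lji}). \tag{8}$$

The tensor $W^-$ is a trace-free quadratic form on $\Lambda^-$. It therefore vanishes if and only if it vanishes on the null cone of $\Lambda^-$. That cone consists of the bivectors $v^ie_i\wedge\eta_k\partial^k$ with $\eta_kv^k=0$. On these, $W^-$ agrees with the full curvature tensor, whose value is $\pm\eta_k\eta_lv^iv^j\partial^k\partial^lA_{ij}$. Expanding this quartic recovers the criterion of [13]: $W^-=0$ if and only if
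$$a_{qq}=b_{pp}=0,\qquad c_{qq}=a_{pq},\qquad c_{pp}=b_{pq},\qquad a_{pp}+b_{qq}=4c_{pq}. \tag{9}$$

## 3. Proof of Theorem B

In this section all operations refer to $h$ unless stated otherwise. Put $k=\nabla f$ and $N=h(k,k)=e^f\|\nabla f\|_g^2$, and let $\tau$ be the scalar curvature. By (5) there is a function $\psi$ with
$$\operatorname{Ric}-\tfrac{\tau}{6}h=\kappa\,df^2+\psi h,\qquad\text{and hence}\qquad \operatorname{Ric}=\kappa\,df^2+\big(3\psi+\tfrac12\kappa N\big)h. \tag{10}$$
Define the symmetric tensor
$$T=\kappa\operatorname{Hess}f+d\kappa\otimes df+df\otimes d\kappa .$$
The Cotton tensor is the covariant exterior derivative of $\operatorname{Ric}-\frac\tau6h$. Inserting a vector $Z$ in its last slot gives the 2-form
$$\omega_Z=T(Z,\cdot)\wedge df+d\psi\wedge Z^\flat .$$
The Cotton tensor is a nonzero constant multiple of $\operatorname{div}W$. So the hypothesis says that **every $\omega_Z$ is self-dual**.

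**Lemma.** *At each point of $M_*$ we have $d\psi=\psi_0\,df$ for some number $\psi_0$. Moreover:*

* *if $N\neq0$, then $T-\psi_0h$ is a multiple of $df^2$;*
* *if $N=0$, then $T(Y,\cdot)=\psi_0Y^\flat$ for all $Y\in\mathcal D$.*

*Proof.* Suppose $N\ne0$, and put $H=k^\perp$. Write $d\psi=\psi_0df+\eta$ with $\eta(k)=0$. For $Z\in H$,
$$\omega_Z=(T-\psi_0h)(Z,\cdot)|_H\wedge df+\eta\wedge Z^\flat .$$
The Hodge star interchanges $H^*\wedge df$ and $\Lambda^2H^*$. Self-duality therefore gives
$$(T-\psi_0h)(Z,Z_1)=c_1\operatorname{vol}_H(\eta^\sharp,Z,Z_1)\qquad(Z,Z_1\in H)$$
with $c_1\ne0$. The left side is symmetric and the right side is skew, so both vanish. In particular $\eta=0$. Now $\omega_k=T(k,\cdot)\wedge df$ is self-dual and lies in $H^*\wedge df$, so it is zero. This proves the first case.

Suppose $N=0$. Choose a basis $k,l,m,n$ with $\mathcal D=\operatorname{span}(k,l)$, whose only nonzero products are $h(k,n)=h(l,m)=1$. The anti-self-dual null planes are $\operatorname{span}(sk+tl,\,tn-sm)$. Hence $\Lambda^-$ is spanned by
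$$k\wedge m,\qquad l\wedge n,\qquad k\wedge n-l\wedge m .$$
Every $\omega_Z$ vanishes on these three bivectors. Write $\psi_X=d\psi(X)$. The first bivector gives $\psi_k=\psi_m=0$. The other two then give
$$T(l,\cdot)=\psi_nl^\flat-\psi_ln^\flat,\qquad T(k,\cdot)=\psi_nk^\flat+\psi_lm^\flat .$$
Thus $-\psi_l=T(l,k)=T(k,l)=\psi_l$, so $\psi_l=0$. The claim follows with $\psi_0=\psi_n$. ∎

In particular, $\psi$ and $\psi_0$ are locally functions of $f$ on $M_*$.

**Proof of (1).** In both cases of the lemma, $T(k,\cdot)\wedge df=0$. On the other hand,
$$T(k,\cdot)=\tfrac12\kappa\,dN+N\,d\kappa+k(\kappa)\,df. \tag{11}$$
Hence $d(\kappa^2N)\wedge df=0$.

**Proof of (2).** On $M_0$, the lemma and (11) give $\psi_0=k(\kappa)$. For $\bar g=\kappa^{-2}h$, the conformal transformation rule for Hessians reads
$$\operatorname{Hess}_{\bar g}f=\kappa^{-1}\big(T-k(\kappa)h\big).$$
By the lemma, $\operatorname{Hess}_{\bar g}f(Y,\cdot)=0$ for $Y\in\mathcal D$.

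Let $\bar k$ be the $\bar g$-gradient of $f$, and let $\bar k,l$ be a local frame of $\mathcal D$. Then $\bar\nabla_Z\bar k\in\mathcal D^\perp=\mathcal D$ for all $Z$. Also $\bar g(\bar\nabla_Zl,l)=0$ and $\bar g(\bar\nabla_Zl,\bar k)=-\bar g(l,\bar\nabla_Z\bar k)=0$. So $\mathcal D$ is parallel for $\bar g$. Since $df(\mathcal D)=0$, it is also parallel for $e^f\bar g=\kappa^{-2}g$.

**Proof of (3).** Now $\kappa$ is a nonzero constant. Work in a coordinate box in $M'$ on which $t=f$ is a coordinate ranging over an interval $I$. The functions $N$, $\psi$ and $\nu=\psi_0/\kappa$ depend only on $t$. A dot denotes $d/dt$.

Where $N\ne0$, the lemma gives
$$\operatorname{Hess}f=\sigma\,df^2+\nu h. \tag{12}$$
Then $\dot N=2(\sigma N+\nu)$, so $\sigma$ also depends only on $t$. It extends smoothly to all of $I$: evaluate $(\operatorname{Hess}f-\nu h)(\partial_t,\partial_t)$ along one coordinate line.

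From (12) we get $\Delta f=\sigma N+4\nu$ and
$$\operatorname{div}\operatorname{Hess}f-d\Delta f=3(\sigma\nu-\dot\nu)\,df.$$
The left side equals $\operatorname{Ric}(k,\cdot)$, which is $(3\psi+\frac32\kappa N)df$ by (10). So on $\{N\ne0\}$ the vector $v=(N,\nu,\psi)$ solves
$$\dot N=2\sigma N+2\nu,\qquad \dot\nu=\sigma\nu-\psi-\tfrac12\kappa N,\qquad \dot\psi=\kappa\nu. \tag{13}$$
This is a homogeneous linear system with smooth coefficients on $I$. For a nonzero solution, $N,\dot N,\ddot N$ cannot vanish simultaneously, since that would force $N=\nu=\psi=0$ at that point.

Suppose $N(t_1)\ne0$. Let $\tilde v$ solve (13) on $I$ with $\tilde v(t_1)=v(t_1)$. Let $I_1$ be the maximal interval around $t_1$ on which $v=\tilde v$. At an endpoint $t_0\in I$ of $I_1$, all derivatives of $v$ and $\tilde v$ agree. Hence $N\ne0$ on a punctured neighbourhood of $t_0$. By continuity $v$ then solves (13) near $t_0$, contradicting maximality. So $v=\tilde v$ on $I$, and the zeros of $N$ are isolated.

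Thus near each point of $M'$, either $N\equiv0$ or $N\ne0$ on a dense set. These alternatives are open and mutually exclusive, so one of them holds throughout $M'$.

Near a point where $N\ne0$, choose $w(t)$ with $\ddot w+\sigma\dot w=0$ and $\dot w\ne0$. By (12), $\operatorname{Hess}(w\circ f)$ is a multiple of $h$. Brinkmann's lemma [1] says that a function with non-null gradient and pure-trace Hessian gives a local splitting $h=\pm ds^2+r(s)^2h_0$, in which the function depends only on $s$. By (5) and the warped product formulas, the three-dimensional metric $h_0$ is Einstein. So it has constant curvature, and $W=0$. The metric $g=e^fh$ is a warped product of the same kind. In the second alternative, $W\equiv0$ on $M'$ by continuity.

**Proof of (4).** The distribution $\mathcal D$ is null and $\bar g$-parallel, so its leaves are totally geodesic for every metric conformal to $\bar g$. Since $df(\mathcal D)=0$, the metrics $g$ and $h$ induce the same connection on the leaves.

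Let $\gamma:\mathbb R\to M$ be a $g$-geodesic with $\gamma(0)\in M_0$ and with $\dot\gamma(0)\in\mathcal D$ not proportional to $k$. Let $J$ be the component of $\gamma^{-1}(M_0)$ containing $0$. On $J$, the curve $\gamma$ is an $h$-geodesic tangent to $\mathcal D$, and $f\circ\gamma$ is constant. The lemma says that $\nabla_{\dot\gamma}(\kappa k)=\psi_0\dot\gamma$. Therefore $\kappa k\wedge\dot\gamma$ is parallel and nonzero along $J$.

If $J$ had a finite endpoint $s_0$, it would follow that $\gamma(s_0)\in M_*$. Near that point $\kappa^2N=\Theta(f)$ for some function $\Theta$, by part (1). Nearby points of $\gamma(J)$ lie in the open set $M_0$ and have the same value of $f$. So $\Theta$ vanishes near that value, and $\gamma(s_0)\in M_0$. This is a contradiction, so $J=\mathbb R$.

Both $\operatorname{Ric}_h$ and $\operatorname{Ric}_{\bar g}$ vanish on $\mathcal D\times\mathcal D$, by (5) and (8). By (4), so does $\operatorname{Hess}\kappa$. Hence $\kappa\circ\gamma$ is an affine function on $\mathbb R$ without zeros, and so is constant. Varying $\dot\gamma(0)$ gives $d\kappa(\mathcal D)=0$. By part (2), $\mathcal D$ is then parallel for $g$. ∎

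## 4. Proof of Theorem A

The five open sets in the table have dense union. Case (E) and its converse are immediate from (5).

### 4.1. The non-null case

Let $\kappa N\ne0$. By the lemma, the level sets of $f$ are totally umbilic. The Codazzi equation and the definition of $W$ then give a one-form $\eta$ with
$$W(X,Y,Z,k)=\eta(X)h(Y,Z)-\eta(Y)h(X,Z)\qquad(X,Y,Z\in H=k^\perp).$$
Since $W$ is trace-free, $\eta=0$. Thus $W(\Lambda^2H,\,H\wedge k)=0$. The Hodge star interchanges these two spaces, and $W(*\,\cdot,\cdot)=W$ because $W^-=0$. Hence $W=0$.

Locally, then, $h=\Omega^{-2}\delta$ with $\delta=\langle dz,dz\rangle$ flat. By (4), equation (5) becomes
$$\operatorname{Hess}_\delta\Omega=\alpha\delta+s\,df^2,\qquad s=\tfrac12\kappa\Omega\neq0,$$
for some function $\alpha$. Lowering indices with $\delta$, this says $d\Omega_j=\alpha\,dz_j+sf_j\,df$.

Apply $d$ and wedge with $df$. We get $d\alpha\wedge df\wedge dz_j=0$ for every $j$, so $\alpha=\alpha(f)$. Next, $\beta_j=\Omega_j-\alpha z_j$ satisfies $d\beta_j=(sf_j-\dot\alpha z_j)df$. So $\beta=\beta(f)$ and
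$$\dot\alpha z_j+\dot\beta_j=sf_j.$$
Finally, $\gamma=\Omega-\frac12\alpha\langle z,z\rangle-\langle\beta,z\rangle$ satisfies
$$d\gamma=-\big(\tfrac12\dot\alpha\langle z,z\rangle+\langle\dot\beta,z\rangle\big)df.$$
Thus $\gamma=\gamma(f)$, $\Omega=F(z,f)$ and $F_t(z,f)=0$. Differentiating the last identity gives $F_{tt}=-s$. This is (C).

Conversely, in (C) the function $\Omega=F(z,f(z))$ has Hessian $\alpha\delta-F_{tt}\,df^2$, so (5) holds.

### 4.2. The case $d\mu(\mathcal D)\equiv0$

By Theorem B(2), $g$ itself has the form (6), and $f,\mu$ depend only on $(x,y)$. By (7), $\operatorname{Hess}_gf(\partial^k,\cdot)=0$. The $\mathcal D\times\mathcal D$ components of (1) hold automatically. The mixed components read $-\partial^k\partial^lA_{il}=\lambda\delta^k_i$. Together with (9), they are equivalent to
$$a_{pq}=a_{qq}=b_{pp}=b_{pq}=c_{pp}=c_{qq}=0,\qquad a_{pp}=b_{qq}=2c_{pq}=2u,$$
where $u=-\lambda/3$. Since $2u_q=a_{ppq}=0$ and $2u_p=b_{pqq}=0$, we obtain
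$$A_{ij}=u\,p_ip_j+\Gamma_{ij}^kp_k-\tfrac12\Phi_{ij},$$
with coefficients depending only on $(x,y)$.

Let $R^\Gamma$ be the curvature of $\Gamma$. Up to terms independent of $p_1,p_2$,
$$B_{lij}=(u_lp_i-u_ip_l)p_j+\tfrac12u(\Phi_{ij}p_l-\Phi_{lj}p_i)+(R^\Gamma)_{lij}{}^kp_k .$$
So (7) and (8) give
$$\operatorname{Ric}_g(e_i,e_j)=2(\rho_s)_{ij}+u\Phi_{ij}-u_ip_j-u_jp_i,$$
$$\operatorname{Hess}_gf(e_i,e_j)=(\operatorname{Hess}^\Gamma f)_{ij}-u(f_ip_j+f_jp_i).$$
The remaining components of (1) are therefore equivalent to
$$du+u\,df=0,\qquad \operatorname{Hess}^\Gamma f+2\rho_s-\mu\,df^2=-u\Phi.$$
The first equation gives $u=-\frac12C_0e^{-f}$, and we have (W). Every step is reversible, which proves the converse.

### 4.3. The case $d\mu(\mathcal D)\ne0$

**Normalization.** By Theorem B(2), $h=\varphi^{-2}\bar g$, where $\varphi=1/\kappa$ and $\bar g$ has the form (6). Also $f=f(x,y)$. By (4), equation (5) becomes
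$$\mathcal E:=\operatorname{Hess}_{\bar g}\varphi+\tfrac12\varphi\,\overline{\operatorname{Ric}}\equiv\tfrac12\varphi\kappa\,df^2. \tag{14}$$
Its $\mathcal D\times\mathcal D$ components say that $\partial^k\partial^l\varphi=0$. Hence $\varphi=\xi^ip_i+\varphi_0(x,y)$, where $\xi$ is a vector field on the $(x,y)$-surface. Here $\xi\neq0$, because $d\mu(\mathcal D)\ne0$. The $\bar g$-gradient of $f$ is $f_i\partial^i$, so $g(\nabla f,\nabla\mu)=0$ exactly when $\xi(f)=0$.

* If $\xi(f)\equiv0$, choose coordinates with $y=f$ and $\xi=\partial_x$.
* If $\xi(f)\ne0$, replace $(\bar g,\varphi,p_i)$ by $(w^2\bar g,w\varphi,w^2p_i)$ with $w=\xi(f)$. This preserves $h$ and the form of (14), and replaces $\xi$ by $\xi/w$. Now $\xi(f)=1$, and we choose coordinates with $x=f$ and $\xi=\partial_x$.

After a translation of $p_1$, we have $\varphi=p$ in both cases.

**Mixed components.** By (7) and (8),
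$$\mathcal E(e_i,\partial^k)=\partial^kA_{i1}-\tfrac12p\,\partial^k\partial^lA_{il}.$$
Given (9), this is a multiple of $\delta_i^k$ if and only if
$$a_q=p\,a_{pq},\qquad c_p=p\,b_{pq},\qquad a_p-c_q=\tfrac12p(a_{pp}-b_{qq}). \tag{15}$$

We solve (9) and (15). From $b_{pp}=0$ and $c_p=pb_{pq}$ we get $b=pP+Q$ and $c=\frac12p^2P'+S$, where $P,Q,S$ are functions of $(x,y,q)$. The last equation of (9) gives $a_{pp}=3pP''-Q''$. The last equation of (15) then gives
$$a_p=\tfrac32p^2P''-pQ''+S'.$$
So $a$ has the form in (2), with $L=L(x,y,q)$. The equation $c_{qq}=a_{pq}$ now gives $P'''=Q'''=0$. The equation $a_q=pa_{pq}$ gives $L'=0$, and $a_{qq}=0$ gives $S'''=0$. Thus (2) is exactly the general solution of (9) and (15).

**Remaining components.** Put $U=B_{121}=e_1c-e_2a$ and $V=B_{122}=e_1b-e_2c$. By (7),
$$\operatorname{Hess}_{\bar g}p\,(e_i,e_j)=\partial_xA_{ij}-B_{1ij}-B_{1ji}.$$
By (8), the components $11$, $12$, $22$ of $\overline{\operatorname{Ric}}$ in the frame $e_1,e_2$ are $-2U_q$, $U_p-V_q$, $2V_p$. Hence
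$$\mathcal E_{11}=a_x-pU_q,\qquad \mathcal E_{12}=c_x-U+\tfrac12p(U_p-V_q),\qquad \mathcal E_{22}=b_x-2V+pV_p. \tag{16}$$

By definition,
$$U=c_x-a_y+ac_p+c(c_q-a_p)-ba_q,$$
$$V=b_x-c_y+ab_p+c(b_q-c_p)-bc_q.$$
From (2) we have $c_q-a_p=pQ''-p^2P''$ and $b_q-c_p=Q'$. For quadratic polynomials, the expression $\{P,Q\}=P'Q'-PQ''-QP''$ is independent of $q$. Substituting (2) and using (3) gives
$$U=-\tfrac12p^3P''_y+p^2\big(\tfrac12P'_x+\tfrac12Q''_y+\{P,S\}\big)+p\big(G'-\tfrac12Q'_x\big)+S_x-L_y,$$
$$V=\tfrac12p^2\big(\{P,Q\}-P'_y\big)+pP_x+G+\tfrac12Q_x.$$
Inserting these in (16), we find
$$\mathcal E_{11}=L_x-p^2G'',\qquad \mathcal E_{12}=L_y-pG',\qquad \mathcal E_{22}=-2G .$$

If $f=y$, then (14) requires $(\mathcal E_{11},\mathcal E_{12},\mathcal E_{22})=(0,0,\frac12p\kappa)$. This says that $dL=0$, $G'=0$ and $\kappa=-4G/p$, which is (K).

If $f=x$, then (14) requires $(\mathcal E_{11},\mathcal E_{12},\mathcal E_{22})=(\frac12p\kappa,0,0)$. This says that $G=0$, $L_y=0$ and $\kappa=2L_x/p$, which is (R).

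Conversely, the same computation shows that (K) and (R) satisfy (9) and (14). ∎

## 5. Proof of Theorem C, and examples

**Proof of (1).** We use the known fact [13] that a metric with a parallel self-dual null plane field has $W^+$ with eigenvalues $\tau/6,-\tau/12,-\tau/12$. To see this, note that the self-adjoint operator $W^++\tau/12$ on $\Lambda^+$ annihilates the null bivector $\zeta$ of the plane. It therefore maps into $\zeta^\perp$, and is triangular for the flag $\mathbb R\zeta\subset\zeta^\perp\subset\Lambda^+$. Its first and last diagonal entries vanish, and its trace is $\tau/4$.

For the data (2), formula (8) gives
$$\tau_{\bar g}=-2(a_{pp}+2c_{pq}+b_{qq})=-12pP''.$$
So for $g=e^fp^{-2}\bar g$, the eigenvalues of $W^+$ are $-2e^{-f}p^3P''$ and $e^{-f}p^3P''$. In particular, $W^+\ne0$ where $P''\neq0$.

We have $\Delta_{\bar g}p=2(a_p+c_q)$ and $\|dp\|_{\bar g}^2=2a$. Hence
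$$\tau_h=p^2\tau_{\bar g}+6p\,\Delta_{\bar g}p-12\|dp\|^2_{\bar g}=-24L.$$
Also $\Delta_hy=0$, $\Delta_hx=-2p$, and $\tau_g=e^{-f}(\tau_h-3\Delta_hf)$ because $df$ is null. Therefore
$$\tfrac16\tau_g=-4Le^{-f}\ \text{ in (K)},\qquad \tfrac16\tau_g=(p-4L)e^{-f}\ \text{ in (R)}.$$

If $g$ were Walker on an open set, then $\tau_g/6$ would be an eigenvalue of $W^+$ or of $W^-=0$ there. So $-4L$ in case (K), or $p-4L$ in case (R), would at each point equal one of $0$, $p^3P''$, $-2p^3P''$. Since $L$ and $P''$ do not depend on $p$, this is impossible on an open set under the stated hypotheses. ∎

**An explicit example.** Take $P=q^2$, $Q=-x^2q^2$, $S=0$ and $L=x$. Then
$$g=\frac{2e^x}{p^2}\Big(dx\,dp+dy\,dq-(p^3+x^2p^2+x)\,dx^2-2p^2q\,dx\,dy-(p-x^2)q^2\,dy^2\Big)$$
satisfies (1) with $f=x$, $\mu=\frac2p-\frac12$ and $\lambda=e^{-x}(p-6x)$. It is self-dual, nowhere conformally flat and nowhere Walker.

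**Proof of (2).** Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\dot\chi>0$ on $(0,\infty)$. Work in a small box around $(x,y,p,q)=(0,0,1,0)$, and put
$$F=p+ty+\chi(t)q-\tfrac12t^2.$$
Define $t=f$ implicitly by $F_t=y+\dot\chi(t)q-t=0$. Then $f_y>0$ and $f=y$ for $y\le0$, so $f>0$ for $y>0$. Put $\Omega=F|_{t=f}$ and $b=x^2\chi(-y)$, and set
$$\bar g=2(dx\,dp+dy\,dq-b\,dy^2),\qquad h=\Omega^{-2}\bar g,\qquad \kappa=\frac2\Omega\big(1-\ddot\chi(f)q-b_x\big).$$
Then $\kappa\,df\ne0$, and $W^-=0$ by (9).

For $y>0$ this is model (C), and
$$N=\frac{2\Omega^2\dot\chi(f)}{(1-\ddot\chi(f)q)^2}\ne0.$$

For $y<0$ we have $\Omega=p+\frac12y^2$. Formulas (7) and (8) give $\overline{\operatorname{Ric}}=0$ and $\operatorname{Hess}_{\bar g}\Omega=(1-b_x)\,dy^2$, so (5) holds. Moreover $\mathrm{Rm}(e_1,e_2)e_2=b_{xx}\partial_p\neq0$. Since $\bar g$ is Ricci flat, $W\neq0$ there.

By continuity, (5) holds on the whole box. ∎

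For $y>0$ in this example, $N$ depends on $p$ while $f$ does not. So for variable $\mu$, non-null level sets of $f$ need not be the fibres of a warped product. This is why the envelope form (C) is needed.

**The anti-self-dual examples of [2, §9].** These are the metrics
$$2\,dx^idp_i+\big((p_2)^2-2p_2\,(u(x^1)+x^2v(x^1))\big)(dx^1)^2,\qquad f=f(x^1).$$
They are presented in [2] as lying outside the classification. Our corollary says that they must be of type (W) with respect to another parallel null plane field. Indeed, interchanging the coordinates $x^2$ and $p_2$ gives (W) with $C_0=0$, $\Gamma_{11}^2=x^2v$ and $\Phi_{11}=(x^2)^2-2x^2u$.
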